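\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof that Maximum Cut is NP-Complete\\ on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adhikary, Bose, Mukherjee and Roy that \textsc{Max Cut} is NP-complete on interval graphs. The reduction replaces each vertex of an arbitrary graph by one clique and each edge by one interval.
\end{abstract}

\section{Introduction}

In the \textsc{Max Cut} problem, the vertices of a graph are to be split into two sides so that as many edges as possible run between the sides. The problem is NP-complete on simple unweighted graphs \cite{gjs}, and even on split graphs and co-bipartite graphs \cite{bj}. It can be solved in polynomial time on planar graphs \cite{hadlock} and on graphs of bounded treewidth \cite{bj}.

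On interval graphs, the linear order of the intervals makes problems such as colouring and maximum clique easy \cite{golumbic}. Johnson's 1985 column \cite{johnson} left open whether \textsc{Max Cut} is also easy on this class. In 2020, Adhikary, Bose, Mukherjee and Roy \cite{abmr} proved that it is NP-complete. They reduce from cubic graphs, using vertex gadgets and edge gadgets of two different scales, joined by four link intervals per edge. Each gadget consists of a clique of long intervals and two independent sets of short intervals. A sequence of exchange arguments determines how a maximum cut splits every gadget, and a case analysis of the edge gadgets finishes the proof. De Figueiredo, de Melo, Oliveira and Silva adapted these gadgets to interval graphs with four interval lengths \cite{four} and to permutation graphs \cite{perm}. Barsukov and Roy \cite{two} lowered the number of lengths to two with further gadgets. These proofs also rest on lemmas that describe how a maximum cut splits each gadget.

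In this paper, we prove the theorem of \cite{abmr} without describing the maximum cuts at all. We discard the edge gadgets and the short intervals, and let a single link interval join the cliques of two adjacent vertices. Nothing then forces a clique to encode one of two sides, but this does no harm. Splitting a clique unevenly incurs a quadratic loss and brings at most a linear gain, so it is worth very little. What remains is a fractional cut of the input graph, which can be rounded without loss. The proof has one size parameter, consists of one count and one estimate, and works for any input graph.

Several ingredients are borrowed. From \cite{abmr} we take the clique with a left and a right half, the link intervals, and the observation that an evenly split gadget does not influence a link passing over it. The idea of making the gadgets so large that edges between links are negligible is also theirs. Blocks of identical intervals, analysed by completing squares, appear in \cite{two}. Rounding by thresholds is a standard device, familiar from the Lov\'asz extension of a set function \cite{lovasz}.

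\section{Preliminaries}

All graphs are finite, simple and unweighted. A \emph{cut} of a graph is a partition $(A,B)$ of its vertices into two possibly empty sets. An edge with one end in each set is a \emph{cut edge}, and the number of cut edges is the \emph{size} of the cut. Given a graph $G$ and a positive integer $x$, \textsc{Max Cut} asks whether $G$ has a cut of size at least $x$. The only result we use is that this problem is NP-complete, as shown by Garey, Johnson and Stockmeyer \cite{gjs}.

An \emph{interval graph} has one vertex for each member of a finite family of closed real intervals, two vertices being adjacent exactly when their intervals meet. We identify vertices with their intervals. We allow repeated intervals, since copies can be made distinct by lengthening them slightly without changing the graph.

\section{NP-Completeness}

We reduce \textsc{Max Cut} on general graphs to \textsc{Max Cut} on interval graphs.

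\subsection{Construction of the Reduction Graph}

Let $(G,x)$ be an instance of \textsc{Max Cut}, where $G$ has vertex set $\{1,\dots,n\}$ and a set $E$ of $m\ge 1$ edges. We write each edge as $(i,j)$ with $i<j$. Put
\[
q=nm^2 \qquad\text{and}\qquad K=nq^2+q\sum_{(i,j)\in E}(j-i).
\]
The interval graph $G'$ consists of the following intervals (see Fig.~\ref{fig}).

\begin{enumerate}
\item For each vertex $i$, take a set $L_i$ of $q$ copies of $[3i-1,\,3i]$ and a set $R_i$ of $q$ copies of $[3i,\,3i+1]$. We call $Q_i=L_i\cup R_i$ the \emph{gadget} of $i$. It is a clique of size $2q$, and there are no edges between different gadgets.

\item For each edge $(i,j)$, take one \emph{link} $I_{ij}=[3i+1,\,3j-1]$. Its neighbours in the gadgets are exactly the $2q(j-i)$ intervals of
\[
N_{ij}=R_i\cup Q_{i+1}\cup\dots\cup Q_{j-1}\cup L_j .
\]
\end{enumerate}
The new instance is $(G',\,K+qx)$.

\begin{figure}[ht]
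\centering
\begin{tikzpicture}[x=1.3cm,y=0.55cm,font=\small]
\foreach \p in {2,...,10}{
  \draw[dotted,gray] (\p,-0.3) -- (\p,3.8);
  \node[below] at (\p,-0.3) {$\p$};
}
\foreach \v in {1,2,3}{
  \foreach \h in {0,0.2,0.4}{
    \draw[thick] (3*\v-1,3.2+\h) -- (3*\v,3.2+\h);
    \draw[thick] (3*\v,2.4+\h) -- (3*\v+1,2.4+\h);
  }
  \node[above] at (3*\v-0.5,3.6) {$L_{\v}$};
  \node[above] at (3*\v+0.5,2.8) {$R_{\v}$};
}
\draw[very thick] (4,1.3) -- node[above] {$I_{12}$} (5,1.3);
\draw[very thick] (7,1.3) -- node[above] {$I_{23}$} (8,1.3);
\draw[very thick] (4,0.3) -- node[above,pos=0.375] {$I_{13}$} (8,0.3);
\end{tikzpicture}
\caption{The intervals of $G'$ when $G$ is a triangle. Each bundle stands for $q$ copies.}
\label{fig}
\end{figure}

\subsection{Properties of the Reduction Graph}

Given any cut $(A,B)$ of $G'$, define for each vertex $i$ and each edge $(i,j)$ of $G$ the integers
\[
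a_i=|L_i\cap A|,\qquad d_i=|Q_i\cap A|-q,\qquad
\Delta_{ij}=a_j-a_i+\sum_{k=i}^{j-1}d_k .
\]
Thus $a_i\in\{0,\dots,q\}$ measures the extent to which $i$ lies on the side $A$, and $d_i$ measures how unevenly its gadget is split. The first lemma expresses the size of the cut in these terms.

\begin{lemma}\label{lem:count}
Every cut $(A,B)$ of $G'$ has size
\[
K-\sum_{i=1}^n d_i^2+\sum_{(i,j)\in E}s_{ij}\Delta_{ij}+\lambda ,
\]
where $s_{ij}=1$ if $I_{ij}\in B$, $s_{ij}=-1$ if $I_{ij}\in A$, and $\lambda$ is the number of cut edges joining two links.
\end{lemma}

\begin{proof}
The clique $Q_i$ contains $(q+d_i)(q-d_i)=q^2-d_i^2$ cut edges. Next, for an edge $(i,j)$ of $G$, counting in $R_i$, in the intermediate gadgets and in $L_j$ gives
\[
|N_{ij}\cap A|=(q+d_i-a_i)+\sum_{i<k<j}(q+d_k)+a_j=q(j-i)+\Delta_{ij}.
\]
The other $q(j-i)-\Delta_{ij}$ intervals of $N_{ij}$ lie in $B$. So $q(j-i)+s_{ij}\Delta_{ij}$ cut edges join $I_{ij}$ to the gadgets. Summing over all gadgets and all links, and adding $\lambda$, gives the formula.
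\end{proof}

The second lemma reads off from this formula that the two instances are equivalent.

\begin{lemma}\label{lem:equiv}
The answer to $(G,x)$ is yes if and only if the answer to $(G',\,K+qx)$ is yes.
\end{lemma}

\begin{proof}
Let $(C,D)$ be a cut of $G$ of size at least $x$. For $i\in C$, put $L_i$ in $A$ and $R_i$ in $B$. For $i\in D$, do the opposite. Then every $d_i$ is $0$, and $|\Delta_{ij}|=|a_j-a_i|$ equals $q$ if $(i,j)$ is a cut edge of $(C,D)$ and $0$ otherwise. Put each link on a side for which $s_{ij}\Delta_{ij}=|\Delta_{ij}|$. By Lemma~\ref{lem:count}, the resulting cut of $G'$ has size at least $K+qx$.

Conversely, let $(A,B)$ be a cut of $G'$ of size at least $K+qx$. Each $d_k$ occurs in at most $m$ of the expressions $\Delta_{ij}$, so Lemma~\ref{lem:count} and the triangle inequality give
\[
qx\;\le\;\sum_{(i,j)\in E}|a_i-a_j|+\sum_{k=1}^n\bigl(m|d_k|-d_k^2\bigr)+\lambda .
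\]
We have $m|d_k|-d_k^2=m^2/4-(|d_k|-m/2)^2\le m^2/4$. Also $\lambda\le m^2/4$, because there are only $m$ links. As $(n+1)m^2/4<q$, it follows that
\[
\sum_{(i,j)\in E}|a_i-a_j|\;>\;q(x-1).
\]
Now consider the $q$ cuts of $G$ given by
\[
C_t=\{i: a_i\ge t\},\qquad D_t=\{i: a_i<t\}\qquad (t=1,\dots,q).
\]
An edge $(i,j)$ is a cut edge in exactly $|a_i-a_j|$ of them, so their sizes add up to more than $q(x-1)$. Hence one of them has size greater than $x-1$, that is, at least $x$.
\end{proof}

\begin{theorem}
The restriction of \textsc{Max Cut} to interval graphs is NP-complete.
\end{theorem}

\begin{proof}
A cut of the required size is a certificate, so the problem belongs to NP. The graph $G'$ has $2n^2m^2+m$ intervals, all with integer endpoints between $2$ and $3n+1$. So $(G',\,K+qx)$ can be computed from $(G,x)$ in polynomial time, and by Lemma~\ref{lem:equiv} this is a many-one reduction from \textsc{Max Cut} on general graphs.
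\end{proof}

\section{Concluding Remarks}

We have shown that cliques and links alone make \textsc{Max Cut} hard on interval graphs. All intervals in our gadgets have length one, but the link $I_{ij}$ has length $3(j-i)-2$. The proof therefore does not recover the stronger results of \cite{four,two} on a bounded number of lengths, and it would be interesting to know whether counting and rounding can shorten those proofs as well. For unit interval graphs, the question raised again in \cite{abmr} is, to our knowledge, still open (see \cite{eptas}).

The reduction gives no constant-factor hardness of approximation, since one cut edge of $G$ is worth only $q$ out of more than $nq^2$ cut edges of $G'$. No such hardness should be expected. Ahn, DeHaan, Kim and Lee \cite{adkl} improved on the Goemans--Williamson ratio for interval graphs, and a recent preprint of Ahmadzadeh and Alimi \cite{eptas} gives an efficient polynomial-time approximation scheme for this class.

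\end{document}
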